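# Modules, Infinitary Logics and the Main Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah asked whether the $R$-modules satisfying a sentence of $\mathbb L_{\lambda,\theta}$ obey a main gap. We show that, relative to a supercompact cardinal, this is independent of ZFC. If $\mathbf V=\mathbf L$, then for every ring and every such sentence, either the models are determined by a bounded number of cardinal invariants, or there are $2^\lambda$ models of cardinality $\lambda$ for arbitrarily large successor $\lambda$. If there is an $\omega_1$-strongly compact cardinal, then there is a sentence about Abelian groups whose large models are classified by one ordinal. It has exactly $\lambda^+$ models in each $\lambda=\lambda^{\aleph_0}>2^{\aleph_0}$.

## 0. Introduction

By the main gap theorem [Sh:c], a countable complete first order theory either has the maximal number of uncountable models or has a structure theory in terms of cardinal invariants. For modules, Baur's elimination of quantifiers [Bau76] makes the picture quite explicit; see Ziegler [Zi84]. In [Sh:977] Shelah proved an elimination of quantifiers and a stability theorem for modules in the logics $\mathbb L_{\lambda,\theta}$, and raised the following.

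**Question 0.1** ([Sh:977, 0.2]). Let $R$ be a ring and $\psi\in\mathbb L_{\infty,\infty}(\tau_R)$. Must the $R$-modules satisfying $\psi$ be either classifiable by cardinal invariants or numerous and complicated?

Let $I(\lambda,\psi)$ count the modules of cardinality $\lambda$ satisfying $\psi$, up to isomorphism. We take the following numerical form of the dichotomy.

> **(MG)** For all $R$ and $\psi$, either there is $\chi$ such that $I(\aleph_\alpha,\psi)\le(|\alpha|+\aleph_0)^\chi$ for all $\alpha$, or $I(\lambda,\psi)=2^\lambda$ for arbitrarily large regular $\lambda$.

The methods of [Sh:977] have since been applied to co-Hopfian groups [AGS25] and to stability [PS25], [CP26]. Categoricity transfer is known for deconstructible classes of modules [ŠT23], and its eventual form has been announced for all abstract elementary classes [OA26]. In the last two settings one can take unions of suitable chains. For $\theta>\aleph_0$, the models of a sentence of $\mathbb L_{\lambda,\theta}$ need not be closed under such unions or under infinite direct sums, and Ehrenfeucht–Mostowski models are not available. We make no closure assumption.

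**Theorem 0.2.** *Assume $\mathbf V=\mathbf L$. For every ring $R$ and $\psi\in\mathbb L_{\infty,\infty}(\tau_R)$, exactly one of the following holds.*

*(a) There is a cardinal $\chi_*$ such that every model $M$ of $\psi$ has the form $M_0\oplus Q$, where $|M_0|\le\chi_*$ and $Q$ is an envelope (Definition 6.1) of a direct sum of modules of cardinality $\le\chi_*$. Moreover, $M$ is determined up to isomorphism by a sequence of $\chi_*$ cardinals, each $\le|M|$.*

*(b) $I(\lambda,\psi)=2^\lambda$ for arbitrarily large successor cardinals $\lambda$.*

**Theorem 0.3.** *Assume there is an $\omega_1$-strongly compact cardinal. Then there are pairwise non-isomorphic Abelian groups $G_\gamma$, for $\gamma\ge\omega$ an ordinal, and a sentence $\psi\in\mathbb L_{\infty,\infty}(\tau_{\mathbb Z})$ such that:*

*(a) $G_\gamma\models\psi$, $|G_\gamma|=|\gamma|^{\aleph_0}$, and $G_\beta$ is a direct summand of $G_\gamma$ for $\beta<\gamma$;*

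*(b) every model of $\psi$ of cardinality $>2^{\aleph_0}$ is isomorphic to some $G_\gamma$.*

*So for $\lambda>2^{\aleph_0}$, $I(\lambda,\psi)$ is $\lambda^+$ if $\lambda=\lambda^{\aleph_0}$ and is $0$ otherwise.*

**Conclusion 0.4.** *If a supercompact cardinal is consistent with ZFC, then* (MG) *is independent of ZFC, already for $R=\mathbb Z$.*

*Proof.* (MG) holds in $\mathbf L$ by 0.2. By Menas' Easton theorem [Me76], it is consistent that there is a supercompact cardinal and $2^\lambda=\lambda^{++}$ for all regular $\lambda$. There the sentence of 0.3 violates the second alternative. It violates the first at every $\lambda=\lambda^{\chi+\aleph_0}>2^{\aleph_0}$. $\square_{0.4}$

The plan is as follows.

- In §2 and §3, having few $\mathbb L_{\infty,\lambda}$-equivalent models is turned into an extension property for homomorphisms on unions of chains.
- In §4 we find small direct summands to which this applies.
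- In §5 we prove, by induction on the cardinal, that sufficiently pure sequences split.
- §6 proves Theorem 0.2. §7 proves Theorem 0.3 and can be read independently.

Claim 2.3 adapts the proof of the theorem of Palyutin and Shelah [Sh81] that in $\mathbf L$ a model of successor cardinality $\lambda$ has $1$ or $2^\lambda$ $\mathbb L_{\infty,\lambda}$-equivalent models of that cardinality. Claim 3.3 is in the spirit of the Eklof–Mekler construction principle [EM02]. The prototype for §7 is the fact that the free Abelian groups are axiomatizable if there is a strongly compact cardinal, but not in $\mathbf L$; see [EM02].

## 1. Preliminaries

**Notation 1.1.** 1) Until §7 the ring $R$ is fixed, and $\theta,\kappa,\lambda,\mu,\nu,\rho,\chi$ are cardinals $>|R|+\aleph_0$.

2) A *structure* is an $R$-module with a possibly empty list of distinguished submodules. Homomorphisms preserve these, and substructures carry the induced ones. Direct sums and summands are taken in this additive category.

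3) Chains are well ordered and increasing, but not necessarily continuous. For $\lambda$ regular and $|X|\le\lambda$, a *filtration* of $X$ is a continuous chain $\langle X_\alpha:\alpha<\lambda\rangle$ of substructures of cardinality $<\lambda$, with $X_0=0$ and union $X$.

4) For regular $\theta$, the symbols $\equiv_\theta$ and $\prec_\theta$ refer to $\mathbb L_{\infty,\theta}$. A superscript $\beta$ or ${<}\gamma$ restricts to quantifier depth $\le\beta$ or $<\gamma$. We use freely the back-and-forth characterization of these relations, and its consequence that they are preserved by adding the same direct summand to both sides.

**Definition 1.2.** Let $\kappa$ be regular.

1) A substructure $K\subseteq X$ is *$\kappa$-pure* when every substructure $Z\subseteq X$ of cardinality $<\kappa$ has a homomorphism into $K$ which is the identity on $K\cap Z$. We then also call $0\to K\to X\to X/K\to0$ $\kappa$-pure.

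2) A model $\mathfrak B$ is *$\kappa$-closed* when $\mathfrak B\prec(\mathcal H(\Theta),\in)$ for a large enough $\Theta$, it is closed under sequences of length $<\kappa$, and it contains $R$, $\kappa$ and the objects under discussion.

**Observation 1.3.** 1) A submodule $K\subseteq X$ is $\kappa$-pure iff $X\to X/K$ has a section over every submodule of cardinality $<\kappa$. Purity is transitive. For $K\subseteq Y\subseteq X$, purity of $K$ in $X$ implies purity of $K$ in $Y$, and purity of $Y$ in $X$ implies purity of $Y/K$ in $X/K$.

2) If $\mathfrak B$ is $\kappa$-closed, then $X\cap\mathfrak B$ is $\kappa$-pure in the module $X$, and $(X/K)\cap\mathfrak B\cong(X\cap\mathfrak B)/(K\cap\mathfrak B)$. Purity also holds if $X$ has a chain of distinguished submodules of length $\sigma\subseteq\mathfrak B$.

*Proof.* Part (1) is immediate. For (2), a copy of the diagram of $Z$ over $Z\cap\mathfrak B$ belongs to $\mathfrak B$; for the chain it is enough to record the first index at which each element appears. Now use elementarity. $\square_{1.3}$

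**Definition 1.4.** Fix a regular $\theta$; tuples have length $<\theta$. We use the positive existential formulas of [Sh:977, §2]. Thus $\Lambda_0$ consists of the linear equations, $\Lambda_{\beta+1}$ adds the formulas $\exists\bar y\bigwedge\Phi$ with $\Phi\subseteq\Lambda_\beta$, and at limits we take unions. These formulas define subgroups and are preserved by homomorphisms.

A lift $\bar x$ in $X$ of a tuple $\bar b$ of $X/K$ is *$\beta$-good* when it satisfies every formula of $\Lambda_\beta$ that $\bar b$ satisfies. The empty lift is always good.

**Claim 1.5.** *Let $\theta<\kappa$ be regular, $\gamma$ a limit ordinal or $\infty$, $K$ a $\kappa$-pure submodule of $X$, and $Q=X/K$. Assume that in $X$ and in $Q$ every tuple lies in a $\prec_\theta^{<\gamma}$-submodule of cardinality $<\kappa$.*

*1) For $\beta<\gamma$ and $\bar b,\bar c$ from $Q$, every $(\beta+1)$-good lift of $\bar b$ extends to a $\beta$-good lift of $\bar b\bar c$.*

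*2) $(X,\bar k)\equiv_\theta^{<\gamma}(K\oplus Q,\bar k)$ for every $\bar k$ from $K$.*

*Proof.* 1) Let $\bar x$ be the given lift and $\Phi$ the set of formulas of $\Lambda_\beta$ true of $\bar b\bar c$. Take a section $t$ over a small $\prec_\theta^{<\gamma}$-submodule of $Q$ containing $\bar b\bar c$. Then $t(\bar b\bar c)$ satisfies $\Phi$. Both $\bar x$ and $t\bar b$ satisfy $\exists\bar y\bigwedge\Phi$, hence so does the tuple $\bar x-t\bar b$ of $K$.

Apply purity to a small $\prec_\theta^{<\gamma}$-submodule of $X$ containing this tuple. We get a witness $\bar l$ from $K$, and $(\bar x,t\bar c+\bar l)$ is as required.

2) We show by induction on $\beta$ that $(X,\bar k,\bar x)\equiv_\theta^\beta(K\oplus Q,\bar k,\bar b)$ whenever $\bar x$ is a $\beta$-good lift of $\bar b$. For $\beta=0$, the map $\bar b\mapsto\bar x$ defines a section over the submodule generated by $\bar b$, which suffices. Limits are trivial. The successor step follows from (1), since two lifts of $\bar c$ differ by a tuple from $K$. $\square_{1.5}$

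## 2. Few equivalent models

**Context 2.1.** In §§2–6 we assume $\mathbf V=\mathbf L$. We use GCH and the following results of Jensen [Je72], for $\lambda=\nu^+$.

(a) $\diamondsuit_S$ holds for every stationary $S\subseteq\lambda$.

(b) There is a $\square_\nu$-sequence $\langle C_\beta:\beta<\lambda\text{ limit}\rangle$. That is, $C_\beta$ is a club of $\beta$ of order type $\le\nu$, and $C_\alpha=C_\beta\cap\alpha$ for every limit point $\alpha<\beta$ of $C_\beta$. Given a stationary $S$, after shrinking $S$ we can arrange that no such $\alpha$ lies in $S$.

In §§2–3, $\lambda=\nu^+$ and vocabularies have cardinality $\le\nu$.

**Definition 2.2.** 1) A partial map is *elementary* when its domain has cardinality $<\lambda$ and it preserves all formulas of $\mathbb L_{\infty,\lambda}$.

2) A structure $X$ of cardinality $\lambda$ is *smooth* when, for a filtration $\langle X_\alpha\rangle$ and a club of limit ordinals $\delta$, the following holds: a map $g:X_\delta\to X$ is elementary provided that every $g\restriction X_\alpha$ with $\alpha<\delta$ is.

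3) A *forth system* on $Q$ is a set of maps, defined on substructures of $Q$ of cardinality $<\lambda$, in which every member can be extended so as to cover any given subset of cardinality $<\lambda$.

**Claim 2.3.** *Let $|X|=\lambda$. Suppose there are structures $M^\xi$ ($\xi<\lambda$) of cardinality $\lambda$ such that every $M\equiv_\lambda X$ of cardinality $\lambda$ has a $\prec_\lambda$-embedding into some $M^\xi$. Then $X$ is smooth.*

*Proof.* Otherwise there are a stationary $S$ and counterexamples $g_\delta:X_\delta\to X$ for $\delta\in S$. Shrink $S$ and choose $\langle C_\beta\rangle$ as in 2.1(b). Let $D_\alpha$ be the ordinal $\nu\cdot\alpha$. By $\diamondsuit_S$, choose maps $h_\delta:D_\delta\to M^{\xi_\delta}$ which guess every map from $\lambda$ to one of the $M^\xi$ stationarily often.

For injections $t,t'$ into $X$ with the same domain, write $t\sim t'$ if $t't^{-1}$ is elementary. An *$\alpha$-segment* is a set $C_\beta\cap(\alpha+1)$ with $\alpha\in C_\beta$. Each one is finite, or is some $C_{\alpha'}$ with $\alpha'\le\alpha$ together with finitely many points. So there are at most $\nu$ of them.

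By induction on $\alpha<\lambda$ we choose injections $f_\alpha:D_\alpha\to X$ and, for each $\alpha$-segment $C$, injections $t_C:D_\alpha\to X$, such that:

$(*)_1$ $f_\alpha\restriction D_{\alpha'}\sim f_{\alpha'}$ for $\alpha'<\alpha$.

$(*)_2$ Every map chosen at a stage $\le\alpha$ has an extension $t'\sim f_{\alpha+1}$ whose range includes $X_\alpha$.

$(*)_3$ $t_C\sim f_\alpha$. For $\alpha'\in C\cap\alpha$, the map $t_C$ extends $t_{C\cap(\alpha'+1)}$ and its range includes $X_{\alpha'}$.

**Successor stages.** For each of the at most $\nu$ maps $t$ chosen so far, extend $f_\alpha t^{-1}$ to an elementary map $e_t$ whose domain includes $X_\alpha$. Let $f_{\alpha+1}\supseteq f_\alpha$ have all the sets $e_t(X_\alpha)$ in its range. Extending $e_t^{-1}$ to this range and composing with $f_{\alpha+1}$ gives $(*)_2$.

**Limit stages.** Let $t^\delta=\bigcup_{\alpha\in C_\delta}t_{C_\delta\cap(\alpha+1)}$. Put $f_\delta=t^\delta$, except in the following situation:

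$(*)_4$ $\delta\in S$, the range of $t^\delta$ is $X_\delta$, and each $t^\delta(D_\alpha)$ with $\alpha<\delta$ lies in some $X_{\alpha'}$ with $\alpha'<\delta$.

In that situation both $t^\delta$ and $g_\delta t^\delta$ satisfy $(*)_1$, and $t^\delta\not\sim g_\delta t^\delta$. So we can let $f_\delta$ be one of the two for which $h_\delta f_\delta^{-1}$ is not elementary.

**The maps $t_C$.** If $\alpha$ is a limit point of $C$, then $C=C_\alpha\cup\{\alpha\}$ and $\alpha\notin S$, so $t_C=t^\alpha=f_\alpha$ works. If $C=\{\alpha\}$, take $f_\alpha$. Otherwise apply $(*)_2$ to the map of the preceding segment, and extend the result using $(*)_1$.

Pulling back the graphs of the operations and the predicates along the $f_\alpha$ defines a model $M$ with universe $\lambda$. By $(*)_1$ and $(*)_2$, the maps $t\sim f_\alpha$ ($\alpha<\lambda$) form a back-and-forth system. Hence $M\equiv_\lambda X$, and each $f_\alpha$ is elementary from $M$ to $X$.

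Let $h:M\to M^\xi$ be a $\prec_\lambda$-embedding. For a club of $\delta$, every map chosen before stage $\delta$ has range in some $X_{\alpha'}$ with $\alpha'<\delta$. By $(*)_3$, all $\delta\in S$ in this club satisfy $(*)_4$. At one of them $h$ is guessed. Then $h_\delta f_\delta^{-1}$ is elementary, a contradiction. $\square_{2.3}$

**Claim 2.4.** *1) If $X$ is smooth and $|Y|=\lambda$, then every elementary map from $X$ to $Y$ extends to an isomorphism.*

*For the remaining parts assume that $N\oplus Q$ is smooth. (They are trivial if $|Q|<\lambda$.)*

*2) For a club of $\delta$, a homomorphism $Q_\delta\to N$ extends to $Q$ provided that its restrictions to the $Q_\alpha$ with $\alpha<\delta$ do.*

*3) Every member of a forth system on $Q$ of homomorphisms into $N$ extends to $Q$.*

*4) An exact sequence of modules $0\to N\to E\to Q\to0$ splits if it has a non-empty forth system of partial sections.*

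*Proof.* 1) Build a continuous chain of elementary maps with domains $X_\delta$, for $\delta$ in the club of 2.2(2), so that the ranges exhaust $Y$. At a limit let $f$ be the union, and let $k$ be any elementary map from the range of $f$ to $X$. Smoothness shows that $kf$ is elementary, hence so is $f$.

2) Given $f:Q_\delta\to N$, consider the map $(n,x)\mapsto(n+f(x),x)$ on $N_\delta\oplus Q_\delta$. Its restrictions to earlier stages extend to automorphisms of $N\oplus Q$. By smoothness and (1), so does the map itself. The component $Q\to N$ of that automorphism extends $f$.

3) Take the same maps on $N'\oplus\operatorname{dom}f$, where $f$ is in the system and $N'\supseteq\operatorname{ran}f$ has cardinality $<\lambda$. They form a back-and-forth system, so (1) applies.

4) Let $\mathcal F$ be the largest such system. It is closed under restriction and under adding homomorphisms $Q\to N$. Differences of members with a common domain form a forth system, so they extend to $Q$ by (3).

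Choose increasing $t_\delta\in\mathcal F$ with domain $Q_\delta$, for $\delta$ in the club of (2). At a limit $\delta$ let $t_\delta$ be the union, and take any $s\in\mathcal F$ with domain $Q_\delta$. By (2), $t_\delta-s$ extends to $Q$, so $t_\delta\in\mathcal F$. The union of the $t_\delta$ is a section. $\square_{2.4}$

## 3. Chains of summands

**Definition 3.1.** 1) $P$ is a *$\lambda$-fold summand* of $X$ when for every $Z\subseteq X$ of cardinality $<\lambda$ there are $\iota:P\to X$ and $\pi:X\to P$ with $\pi\iota=1$ and $\pi(Z)=0$.

2) $\operatorname{Ex}(P,N)$ means that every homomorphism into $N$ from the union of a chain of summands of $P$ extends to $P$.

3) $S$ *stacks $\sigma$ copies of* $P$ when it has a chain of summands $\langle S_j:j<\sigma\rangle$ with $S_j=S_j'\oplus P_j$, where $P_j\cong P$ and $S'_j\supseteq S_i$ for $i<j$.

**Observation 3.2.** If $P$ is a $\lambda$-fold summand of $X$, then $X\prec_\lambda X\oplus P$.

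*Proof.* Given $Z$, write $X=\ker\pi\oplus\iota(P)$. The automorphism of $X\oplus P$ exchanging $\iota(P)$ and $P$ fixes $Z$ and sends $Z+P$ into $X$. Apply the Tarski–Vaught test. $\square_{3.2}$

**Claim 3.3.** *Assume $X$ and $X\oplus N$ are smooth, $|P|<\lambda$, and $P$ is a $\lambda$-fold summand of $X$. Then $\operatorname{Ex}(P,N)$.*

*Proof.* Let $\langle P_j:j<\sigma\rangle$ be a chain of summands of $P$; we may assume that $\sigma<\lambda$ is a limit. Let $r_j$ be an idempotent with range $P_j$. Put $K_j=\bigcup_{i<j}P_i$, with $K_0=0$, and let $f:K_\sigma\to N$ be given. Fix a filtration of $X$, and a club which witnesses both the smoothness of $X$ and 2.4(2) for $X,N$.

By induction on $j\le\sigma$ we choose ordinals $\alpha_j$ and homomorphisms $u_j:X\to P$ and $k_j:P\to X$ such that:

(a) the $\alpha_j$ are strictly increasing and continuous, $\alpha_0=0$, and the others lie in the club;

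(b) $u_jk_j=1$, $u_j(X_{\alpha_j})\subseteq K_j$, and $k_j(K_j)\subseteq X_{\alpha_j}$;

(c) for $i<j$, $u_j$ agrees with $u_i$ on $X_{\alpha_i}$, $k_j$ agrees with $k_i$ on $K_i$, and $k_i(P)\subseteq X_{\alpha_j}$.

For $j=0$ take any pair with $u_0k_0=1$.

**Case 1: passing from $j$ to $j+1$.** Choose $\alpha_{j+1}$ with $k_j(P)\subseteq X_{\alpha_{j+1}}$, and then $\iota,\pi$ with $\pi(X_{\alpha_{j+1}})=0$. Put
$$u_{j+1}=r_ju_j(1-\iota\pi)+(1-r_j)\pi,\qquad k_{j+1}=k_jr_j+\iota(1-r_j).$$
Since $\pi k_j=0$, we get $u_{j+1}k_{j+1}=r_j+(1-r_j)=1$. Also $u_{j+1}=r_ju_j$ on $X_{\alpha_{j+1}}$, and $k_{j+1}=k_j$ on $K_{j+1}=P_j$. This gives (b) and (c).

**Case 2: $j$ is a limit.** Let $\delta=\alpha_j$. By (b) and (c), the earlier maps combine to $u:X_\delta\to K_j$ and $k:K_j\to X_\delta$ with $uk=1$. Choose $\iota,\pi$ with $\pi(X_\delta)=0$, and let
$$g=1+\iota u-ku:X_\delta\to X.$$
On $X_{\alpha_i}$, for $i<j$, this agrees with
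$$(1-k_i\pi)\bigl(1+\iota u_i(1-\iota\pi)\bigr).$$
The latter is an automorphism of $X$, because $k_i\pi$ and $\iota u_i(1-\iota\pi)$ have square zero. So $g$ extends to an automorphism $G$, by smoothness and 2.4(1).

Put $u_j=\pi G$ and $k_j=G^{-1}\iota$. Since $\pi g=u$ and $gk=\iota\restriction K_j$, these extend $u$ and $k$. This completes the induction.

Finally, $fu_\sigma$ is defined on $X_{\alpha_\sigma}$. On $X_{\alpha_j}$ it agrees with $fr_ju_j$, which is defined on all of $X$. By 2.4(2) it extends to some $F:X\to N$, and then $Fk_\sigma$ extends $f$. $\square_{3.3}$

The next claim passes from chains of summands to arbitrary well ordered direct systems.

**Claim 3.4.** *Assume $S$ stacks $\sigma$ copies of $P$, and that $\operatorname{Ex}(S,P)$ and $\operatorname{Ex}(S,N)$ hold. Let $\langle Q_j,t_{jk}:j<k<\sigma\rangle$ be a direct system of structures isomorphic to summands of $P$. Let $c_{jk}:Q_j\to N$ be a cocycle, that is, $c_{jl}=c_{jk}+c_{kl}t_{jk}$. Then there are $b_j:Q_j\to N$ with $c_{jk}=b_j-b_kt_{jk}$.*

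*Proof.* By induction on $k$ we choose split epimorphisms $u_k:S_k\to Q_k$ and homomorphisms $a_k:S_k\to N$ such that, for $j<k$,
$$u_k\restriction S_j=t_{jk}u_j,\qquad a_k\restriction S_j=a_j-c_{jk}u_j.$$
For fixed $k$ the right hand sides are compatible as $j$ varies, so they extend to $S_k'$. On the new copy of $P$, let $u_k$ be a projection onto $Q_k$ and let $a_k$ be zero.

The kernels of the $u_j$ form a chain of summands of $S$, and the $a_j$ are compatible on them. Extend the union of these restrictions to $a:S\to N$. Then $a_j-a\restriction S_j=b_ju_j$ for some $b_j$. Hence $(b_j-b_kt_{jk})u_j=c_{jk}u_j$, and $u_j$ is onto. $\square_{3.4}$

## 4. Finding small summands

**Context 4.1.** 1) In §§4–6 we assume that 0.2(b) fails. By GCH, this means $I(\lambda,\psi)\le\lambda$ for all large successor $\lambda$.

2) Fix a regular $\theta$ and a limit ordinal $\gamma$ such that $\psi\in\mathbb L_{\infty,\theta}$ has depth $<\gamma$. Write $\equiv^*$ and $\prec^*$ for $\equiv_\theta^{<\gamma}$ and $\prec_\theta^{<\gamma}$.

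3) Let $\kappa=(2^{\kappa_0})^+$, where $\kappa_0\ge\theta+|\gamma|$ bounds the number of formulas of depth $<\gamma$ up to equivalence. Then 1.5 applies to every $\kappa$-pure submodule, and $X\cap\mathfrak B\prec^*X$ for $\kappa$-closed $\mathfrak B$.

4) Let $\mu>\kappa^+$ be a successor cardinal such that $I(\lambda,\psi)\le\lambda$ for all successor $\lambda\ge\mu$. Let $\chi=\mu^+$.

5) Fix an $\equiv^*$-class $\mathbf K$ of models of $\psi$. Let
$$\mathbf U=\{Q:M\prec^*M\oplus Q\}\quad\text{for }M\in\mathbf K,\qquad \mathbf N=\mathbf K\cup\mathbf U.$$
By 1.1(4), $\mathbf U$ does not depend on the choice of $M$.

**Claim 4.2.** *1) $\mathbf U$ is closed under $\equiv^*$, finite direct sums, $\kappa$-pure submodules, quotients by such submodules, and unions of chains of regular length $>\kappa$. If $N\in\mathbf N$ and $Q\in\mathbf U$, then $N\oplus Q\in\mathbf N$.*

*2) If $M\in\mathbf K$ and $\mathfrak B$ is $\kappa$-closed, then $M/(M\cap\mathfrak B)\in\mathbf U$.*

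*3) For successor $\lambda\ge\mu$, the class $\mathbf N$ has at most $\lambda$ members of cardinality $\le\lambda$ up to isomorphism. Those of cardinality $\lambda$ are smooth. So $\equiv_\lambda$ implies isomorphism for members of cardinality $\le\lambda$.*

*Proof.* 1) The assertions on $\equiv^*$ and on sums follow from 1.1(4).

Next we show closure under summands. Suppose $Q\oplus Q'\in\mathbf U$. Let $M_0=M$, and obtain $M_{n+1}$ from $M_n$ by adding $Q$ and $Q'$ alternately. Then $M_n\prec^*M_{n+2}$ for all $n$. Induction on formulas, for all $n$ at once, gives $M_n\prec^*M_{n+1}$: an existential statement passes from $M_{n+1}$ up to $M_{n+2}$ and then down to $M_n$. So $Q\in\mathbf U$.

By 1.5(2), we get closure under $\kappa$-pure submodules and quotients.

If $X$ is the union of a chain as stated, take a $\kappa$-closed $\mathfrak B$ of cardinality $\kappa$. Then $X\cap\mathfrak B$ is $\kappa$-pure in a member of the chain, and $X\cap\mathfrak B\equiv^*X$.

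2) This follows from $M\cap\mathfrak B\prec^*M$ and 1.5(2).

3) Fix $M_0\in\mathbf K$ of cardinality $<\kappa$. Each $Q\in\mathbf U$ of cardinality $\lambda$ is the quotient of the model $M_0\oplus Q$ of $\psi$ by a submodule of cardinality $<\kappa$. So there are at most $\lambda\cdot\lambda^\kappa=\lambda$ possibilities. Smaller modules are counted by GCH. Now apply 2.3 and 2.4(1). $\square_{4.2}$

Part (1) below is a variant of Morley's analysis of scattered theories [Mo70].

**Claim 4.3.** *Let $\rho\in\{\mu,\chi\}$ and $Y\in\mathbf U$. Let $\mathcal T$ be a set of representatives for the pairs $(Z,\bar c)$ with $Z\in\mathbf U$, $|Z|\le\rho$ and $\bar c$ of length $<\rho$. Let $\mathfrak B$ be $\rho$-closed, with $Y,\mathcal T\in\mathfrak B$.*

*1) $Y\cap\mathfrak B\prec_\rho Y$.*

*2) If $|\mathfrak B|=\rho$ and $K\in\mathfrak B$ is $\rho^+$-pure in $Y$, then $K\cap\mathfrak B$ is a summand of $Y\cap\mathfrak B$.*

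*Proof.* 1) Note that $|\mathcal T|\le\rho$, so $\mathcal T\subseteq\mathfrak B$. We prove $Y\cap\mathfrak B\prec_\rho^\zeta Y$ by induction on $\zeta<\rho^+$, for all $Y$ and all such $\mathfrak B$ containing $\zeta$.

Only the step from $\zeta$ to $\zeta+1$ needs an argument. Let $\bar a$ be from $Y\cap\mathfrak B$ and $\bar b$ from $Y$. Apply the induction hypothesis to another model, of cardinality $\rho$, which contains $\bar a\bar b$. It shows that $(Y,\bar a\bar b)$ is $\equiv_\rho^\zeta$-equivalent to a member of $\mathcal T$. By elementarity, $(Y,\bar a\bar b')$ is equivalent to the same member for some $\bar b'\in\mathfrak B$. This completes the step.

Let $\zeta<\rho^+$ be least such that $\equiv_\rho^\zeta$ and $\equiv_\rho^{\zeta+1}$ agree on $\mathcal T$; then $\zeta\in\mathfrak B$. Every pair $(Y,\bar a)$ with $Y\in\mathbf U$ is $\equiv_\rho^{\zeta+1}$-equivalent to a member of $\mathcal T$. So the two relations agree on all these pairs, and therefore coincide there with $\equiv_\rho$.

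2) By (1), Claim 1.5 applies with $(\rho,\rho^+,\infty)$ in place of $(\theta,\kappa,\gamma)$. A tuple has only a set of lifts. So a lift which is $\beta$-good for all $\beta$ extends to such a lift of any longer tuple. Thus $Y\to Y/K$ has a non-empty forth system of partial sections, with respect to $\rho$.

There is such a system in $\mathfrak B$, and its intersection with $\mathfrak B$ is one for $Y\cap\mathfrak B\to(Y/K)\cap\mathfrak B$. Apply 2.4(4). $\square_{4.3}$

**Definition 4.4.** Let $B\in\mathbf U$ with $|B|\le\chi$. We call $B$ *$\lambda$-large* when there is a chain $\langle Y_\alpha:\alpha<\lambda\rangle$ in $\mathbf U$ such that, for $\alpha<\beta$, $Y_\alpha$ is $\chi^+$-pure in $Y_\beta$ and $Y_\beta/Y_\alpha\equiv_\chi B$. We call $B$ *large* when this holds for every $\lambda$.

From now until 6.3, fix a large $B\ne0$ and a submodule $A\prec_\mu B$ with $|A|\le\mu$.

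**Claim 4.5.** *Let $(P,\rho)$ be $(A,\mu)$ or $(B,\chi)$. Then $P\cong P\oplus P$, $P$ stacks $\rho$ copies of itself, and $\operatorname{Ex}(P,N)$ holds for all $N\in\mathbf N$.*

*Proof.* Call an inclusion between copies of $P$ *standard* if it splits with a complement isomorphic to $P$. Take a chain of length $\rho^+$ as in 4.4, and a model $\mathfrak B$ of cardinality $\rho$ as in 4.3 containing it. By 4.3 and 4.2(3), the modules
$$P_j=(Y_{1+j}/Y_0)\cap\mathfrak B\qquad(j\le\rho)$$
are copies of $P$, and all inclusions $P_j\subseteq P_k$ with $j<k$ are standard. This gives the first two assertions.

Fix a $\square_\rho$-sequence, and define segments as in 2.3. We build a chain $\langle X^\alpha:\alpha<\rho^+\rangle$ of copies of $P$ with standard inclusions. Along with it we choose, for each $\alpha$-segment $C$, an isomorphism $t_C:X^\alpha\to P_{\operatorname{otp}(C\cap\alpha)}$ which extends those chosen for the initial segments of $C$.

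Let $X^0=P$ and $X^{\alpha+1}=X^\alpha\oplus P$. At a limit $\alpha$, the maps along $C_\alpha$ embed $\bigcup_{\xi<\alpha}X^\xi$ in $P_{\operatorname{otp}C_\alpha}$. Choose $X^\alpha$ so that this embedding extends to an isomorphism, and use that isomorphism for $C=C_\alpha\cup\{\alpha\}$. Every other $\alpha$-segment is a singleton or has a preceding segment. In the latter case the preceding isomorphism extends, since both inclusions involved are standard.

The union $X$ belongs to $\mathbf U$ and has cardinality $\rho^+$. The homomorphisms $X^\alpha\to P$ form a forth system, so they extend to $X$ by 2.4(3). Hence $P$ is a $\rho^+$-fold summand of $X$.

Now apply 3.3. We may assume $|N|\le\rho^+$, since any given homomorphism from a submodule of $P$ has range in a small $\prec^*$-submodule of $N$. $\square_{4.5}$

**Claim 4.6.** *$A$ is a summand of $B$.*

*Proof.* By 4.3(1), every subset of $B$ of cardinality $\le\mu$ lies in a $\prec_\mu$-submodule of cardinality $\le\mu$, and all these submodules are isomorphic to $A$. It suffices to show that every inclusion $e:A'\to A''$ between two of them splits. Indeed, their homomorphisms into $A$ then form a forth system with respect to $\chi$, and $\mathrm{id}_A$ extends to $B$ by 2.4(3).

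Let $A'=\{x_j:j<\mu\}$, and consider the monoid
$$\mathcal M=\{1-re:r\in\operatorname{Hom}(A'',A')\}\subseteq\operatorname{End}(A').$$
We build a direct system $t_{jk}\in\operatorname{End}(A')$, for $j\le k\le\mu$, such that $h_k=t_{0k}$ belongs to $\mathcal M$ and $h_{k+1}(x_k)=0$.

At a successor, 2.4(1) gives an isomorphism $r:A''\to A'$ fixing $h_k(x_k)$. (If $|A|<\mu$, then $A'=A''$.) Put $t_{k,k+1}=1-re$.

At a limit $\delta$, the maps $m_j=(e,h_j):A'\to A''\oplus A'$ have retractions $q_j$, because $h_j\in\mathcal M$. They satisfy $(1\oplus t_{jk})m_j=m_k$. So the differences $q_j-q_k(1\oplus t_{jk})$ form a cocycle on the direct system of the cokernels of the $m_j$. These cokernels are summands of $A\oplus A\cong A$.

By 3.4 and 4.5, we can correct the retractions so that $q_j=q_k(1\oplus t_{jk})$. Then $q_j=(r,y_j)$, where $r$ does not depend on $j$, and
$$y_j=y_kt_{jk},\qquad re+y_jh_j=1.$$
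Put $t_{j\delta}=y_j$. Then $h_\delta=1-re\in\mathcal M$.

In the end $h_\mu=0$. So $0\in\mathcal M$, which says that $e$ splits. $\square_{4.6}$

## 5. Splitting

**Definition 5.1.** 1) $\mathbf Q$ is the class of modules $Q$ such that the inclusion of every submodule of cardinality $\le\mu$ factors through $A$.

2) $\operatorname{Sp}(\lambda)$ means that every $\chi$-pure exact sequence $0\to N\to E\to Q\to0$ with $N\in\mathbf N$, $Q\in\mathbf Q$ and $|Q|\le\lambda$ splits.

The class $\mathbf Q$ is axiomatizable in $\mathbb L_{\infty,\chi}$. It is closed under finite sums, $\chi$-pure submodules and quotients, and unions of chains of regular length $\ge\chi$. By 4.3(1) it contains every $Y\in\mathbf U$ with $Y\equiv_\mu A$.

Also $\mathbf Q\subseteq\mathbf U$. [Why? For $Q\in\mathbf Q$ and a $\kappa$-closed $\mathfrak B$ of cardinality $\kappa$, the inclusion of $Q\cap\mathfrak B$ factors through $A$. So $Q\cap\mathfrak B$ embeds $\kappa$-purely in $A$, and 4.2(1) applies.]

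Thus $\operatorname{Sp}(\lambda)$ implies that, in members of $\mathbf Q$ of cardinality $\le\lambda$, every $\chi$-pure submodule is a summand.

**Theorem 5.2.** *$\operatorname{Sp}(\lambda)$ holds for every $\lambda$.*

The proof comes after three claims.

**Claim 5.3.** *$\operatorname{Sp}(\chi)$ holds.*

*Proof.* Choose a filtration $\langle Q_\alpha:\alpha<\chi\rangle$ and maps $v_\alpha:Q_\alpha\to A$, $w_\alpha:A\to Q_{\alpha+1}$ such that $w_\alpha v_\alpha$ is the inclusion. The maps $t_{\alpha\beta}=v_\beta w_\alpha$, for $\alpha<\beta$, form a direct system with $w_\beta t_{\alpha\beta}=w_\alpha$.

Lift each $w_\alpha$ to $s_\alpha:A\to E$. Then $s_\alpha-s_\beta t_{\alpha\beta}$ is a cocycle with values in $N$. By 4.5 and 4.6, Claim 3.4 applies with $S=P=B$. So we can correct the lifts to get $s_\alpha=s_\beta t_{\alpha\beta}$. Now the maps $s_\alpha v_\alpha$ are compatible, and their union is a section. $\square_{5.3}$

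Call $U\in\mathbf Q$ *$\lambda$-absorbing* if $|U|=\lambda$ and $A$ is a $\lambda$-fold summand of $U$.

**Claim 5.4.** *Let $\lambda>\chi$ be a successor cardinal, and assume $\operatorname{Sp}(\lambda)$.*

*1) There is a $\lambda$-absorbing $U$.*

*2) For any such $U$, every $P\in\mathbf Q$ with $|P|\le\lambda$ is a $\lambda$-fold summand of $U$, and $U\oplus P\cong U$.*

*3) $\operatorname{Ex}(P,N)$ holds for all $P\in\mathbf Q$ with $|P|<\lambda$ and all $N\in\mathbf N$.*

*Proof.* 1) Take $\langle Y_\alpha:\alpha<\lambda\rangle$ as in 4.4, and a $\chi$-closed $\mathfrak B\supseteq\lambda$ of cardinality $\lambda$. Let $U$ be the union of the modules $U^\alpha=(Y_\alpha/Y_0)\cap\mathfrak B$. Then $U\in\mathbf Q$, and each $U^\alpha$ is $\chi$-pure in $U$.

By 4.3(1), $Y_{\alpha+1}/Y_\alpha$ has a $\chi$-pure copy of $B$. By elementarity, so does $U^{\alpha+1}/U^\alpha$. All these pure submodules are summands by $\operatorname{Sp}(\lambda)$, so 4.6 finishes the proof.

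2) Let $Z\subseteq U$ have cardinality $<\lambda$, and list $\operatorname{Hom}(A,P)$ as $\langle w_\xi:\xi<\lambda\rangle$. Fix a filtration of $U$. We choose homomorphisms $q_\xi:U\to P$ and an increasing continuous sequence $\alpha_\xi$ in the club of 2.4(2), so that all later maps agree with $q_\xi$ on $U_{\alpha_\xi}$.

Start with $q_0=0$ and $Z\subseteq U_{\alpha_0}$. At a successor, take $\iota:A\to U$ and $\pi:U\to A$ with $\pi\iota=1$ and $\pi(U_{\alpha_\xi})=0$. Put
$$q_{\xi+1}=q_\xi+(w_\xi-q_\xi\iota)\pi,$$
and choose $\alpha_{\xi+1}$ with $\iota(A)\subseteq U_{\alpha_{\xi+1}}$. At limits use 2.4(2).

The resulting map $q:U\to P$ kills $Z$, and every $w_\xi$ factors through it. As $P\in\mathbf Q$, the map $q$ is onto and has $\chi$-pure kernel. So it splits, which proves the first assertion. The second follows from 3.2 and 4.2(3).

3) Use (2) and 3.3, first shrinking $N$ as in 4.5. $\square_{5.4}$

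Successors of singular cardinals require two chains at once. We handle this by making one of them part of the structure.

**Definition 5.5.** A *$\sigma$-flag* is a structure $\mathbf T=(T,T_i)_{i<\sigma}$, where $T\in\mathbf Q$ and $\langle T_i\rangle$ is a chain of summands of $T$. We put $T_\sigma=T$. For a module $N$, let $N^\circ$ be $N$ with $\sigma$ distinguished submodules, all zero.

**Claim 5.6.** *Let $\nu\ge\chi+|\sigma|$ be regular, let $\lambda=\nu^+$, and assume $\operatorname{Sp}(\lambda^+)$. Let $\mathbf T$ be a $\sigma$-flag of cardinality $\le\lambda$.*

*1) Every $\chi$-pure substructure $\mathbf T'$ of $\mathbf T$ is a summand of $\mathbf T$.*

*2) Suppose $|T|<\lambda$. Then $\operatorname{Ex}(\mathbf T,N^\circ)$ holds for $N\in\mathbf N$, and $\operatorname{Ex}(\mathbf T,\mathbf T'')$ holds for every $\sigma$-flag $\mathbf T''$ of cardinality $\le\lambda$. Also, some $\sigma$-flag stacks $\nu$ copies of $\mathbf T$.*

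*Proof.* By 5.4(3), we have $\operatorname{Ex}(P,N)$ for $P\in\mathbf Q$ of cardinality $\le\lambda$ and $N\in\mathbf N$. We use this throughout.

1) For $i\le\sigma$, the module $T_i'=T'\cap T_i$ is $\chi$-pure in $T_i$, hence a summand. Let $\bar T_i=T_i/T_i'$, viewed inside $\bar T=T/T'$.

Each $\bar T_i$ is $\chi$-pure in $\bar T$, hence a summand. [Why? Given a submodule $\bar Z\subseteq\bar T$ of cardinality $<\chi$, choose a small $Z\subseteq T$ mapping onto it, with $Z\cap T_i$ mapping onto $\bar Z\cap\bar T_i$. If $r:Z\to\mathbf T'$ witnesses purity, then $1-r$ induces a section over $\bar Z$ which sends $\bar Z\cap\bar T_i$ into $T_i$. Compose it with a retraction $T\to T_i$ and the projection onto $\bar T_i$.]

Now choose increasing sections $s_i:\bar T_i\to T_i$ for $i\le\sigma$. At stage $i$ take any section $s$. The difference $\bigcup_{j<i}s_j-s$ maps $\bigcup_{j<i}\bar T_j$ into $T_i'$; extend it to $\bar T_i$ and add it to $s$. Then $s_\sigma$ splits $\mathbf T\to\mathbf T/\mathbf T'$.

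2) Call a $\sigma$-flag $\mathbf W$ of cardinality $\lambda$ *rich* if for every $i\le\sigma$ we have $W_i=W_i'\oplus U_i$, where $U_i$ is $\lambda$-absorbing and $W_i'\supseteq W_j$ for $j<i$.

$(*)_1$ There is a rich flag.

[Why? Work inside a $\lambda^+$-absorbing module. At stage $i$, let $W_i'$ be a $\chi$-pure submodule of cardinality $\le\lambda$ containing the earlier $W_j$; it is a summand. By 5.4, there is a $\lambda$-absorbing summand $U_i$ whose projection kills $W'_i$.]

$(*)_2$ If $\mathbf W$ is rich and $\mathbf P$ is a $\sigma$-flag of cardinality $\le\lambda$, then $\mathbf P\oplus\mathbf W\cong\mathbf W$.

[Why? We choose increasing isomorphisms $P_i\oplus W_i\to W_i$ for $i\le\sigma$. At stage $i$ let $\varphi$ be the union of the earlier ones. Put $V=P_i\oplus W_i'$ and $V'=W_i'$. Extend $\varphi$ to $f:V\to V'$ and $\varphi^{-1}$ to $g:V'\to V$. The automorphism
$$(x,y)\mapsto\bigl(x-g(y+fx),\;y+fx\bigr)$$
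of $V\oplus V'$ sends $(x,0)$ to $(0,\varphi x)$ for $x\in\operatorname{dom}\varphi$. Since $V'\oplus U_i\cong U_i\cong V\oplus U_i$, we obtain an isomorphism
$$V\oplus U_i\cong V\oplus V'\oplus U_i\cong V'\oplus V\oplus U_i\cong V'\oplus U_i$$
extending $\varphi$.]

$(*)_3$ In $(*)_2$, $\mathbf P$ is a $\lambda$-fold summand of $\mathbf W$.

[Why? Given $Z$, take a $\chi$-closed $\mathfrak B\supseteq Z\cup\sigma$ of cardinality $\nu$ which contains the witnesses to richness. By (1), $\mathbf W\cap\mathfrak B$ is a summand. Its complement is isomorphic to $\mathbf W/(\mathbf W\cap\mathfrak B)$, which is rich because each $U_i/(U_i\cap\mathfrak B)$ is $\lambda$-absorbing. Apply $(*)_2$ to the complement.]

For $N\in\mathbf N$ with $|N|\le\lambda$, let $N^\bullet$ be $N^\circ$ with one more distinguished submodule, equal to $N$. In flags we interpret the new predicate as $0$.

$(*)_4$ If $\mathbf W$ is rich, then $\mathbf W\oplus N^\bullet$ is smooth.

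[Why? Let $\mathbf X=(X,(X_i)_{i<\sigma},N')$ have cardinality $\lambda$ and be $\equiv_\lambda$-equivalent to it. Membership in $\mathbf Q$ and $\chi$-purity are expressible in $\mathbb L_{\infty,\lambda}$. So $T^*=X/N'$ belongs to $\mathbf Q$, and the $X_i$ project isomorphically onto $\chi$-pure submodules $T^*_i$. These form a flag $\mathbf T^*$. Also $N'$ is $\chi$-pure in $X$, and $N'\cong N$ by 4.2(3).

By $\operatorname{Sp}(\lambda)$ there is a section $T^*\to X$. By $\operatorname{Ex}(T^*,N')$ we can correct it so that it sends each $T_i^*$ to $X_i$. Thus $\mathbf X\cong\mathbf T^*\oplus N^\bullet$.

By $(*)_3$ and 3.2, adding the summand $\mathbf W$ to $\mathbf W\oplus N^\bullet$ gives a $\prec_\lambda$-extension. By 1.1(4) the same holds for $\mathbf X$. Using $(*)_2$,
$$\mathbf X\prec_\lambda\mathbf X\oplus\mathbf W\cong\mathbf W\oplus N^\bullet.$$
So 2.3 applies.]

In particular $\mathbf W$ is smooth, and so is $\mathbf W\oplus\mathbf T''\cong\mathbf W$. Both extension properties now follow from 3.3, after shrinking $N$ as usual.

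To stack $\nu$ copies of $\mathbf T$ in $\mathbf W$, at each stage cover the earlier summands by a summand $\mathbf W\cap\mathfrak B$ of cardinality $\le\nu$, and apply $(*)_3$. $\square_{5.6}$

*Proof of Theorem 5.2.* We use induction on $\lambda$, starting from 5.3. Let $0\to N\to E\to Q\to0$ be given with $|Q|=\lambda>\chi$. First note:

$\circledast$ Let $\nu$ be a limit cardinal with $\chi<\nu\le\lambda$. If $D$ is the union of a chain of $\chi$-pure submodules $D_i\subseteq Q$, each of cardinality $<\nu$, then there is a section over $D$.

[Why? By the induction hypothesis, each $D_i$ has a section and is a summand of the later ones. By 5.4(3), $\operatorname{Ex}(D_i,N)$ holds. So we can successively correct the sections to make them increase.]

**Case 1: $\lambda$ is a limit cardinal.** Apply $\circledast$ with $D=Q$.

In the remaining cases $\lambda=\nu^+$. Intersecting with a $\chi$-closed $\mathfrak B\supseteq Q$ of cardinality $\lambda$, we may assume $|N|\le\lambda$. By 2.4(4), it is enough to find a non-empty forth system of sections.

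**Case 2: $\nu$ is regular.** Use the sections over $\chi$-pure submodules of cardinality $\le\nu$. These submodules cover every set of cardinality $\le\nu$. By $\operatorname{Sp}(\nu)$, each has a section and is a summand of any larger one. So sections extend.

**Case 3: $\nu$ is singular.** Let $\sigma=\operatorname{cf}(\nu)$. Use the sections over the unions $D=\bigcup_{i<\sigma}D_i$ as in $\circledast$. In view of $\circledast$, it suffices to prove the following: given such a $D$ and $Z\subseteq Q$ with $|Z|\le\nu$, there is such a union $D'\supseteq D\cup Z$ to which every homomorphism $f:D\to N$ extends.

Choose increasing $\chi$-closed models $\mathfrak B_j$ ($j<\sigma$) of cardinality $<\nu$, whose union includes $D\cup Z$, with $\langle D_i\rangle\in\mathfrak B_0$ and $\sigma\subseteq\mathfrak B_0$. Let
$$\mathbf T^j=(Q\cap\mathfrak B_j,\;D_i\cap\mathfrak B_j)_{i<\sigma},\qquad D'=\bigcup_{j<\sigma}T^j.$$
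Each $D_i\cap\mathfrak B_j$ is $\chi$-pure in $T^j$, so $\mathbf T^j$ is a flag by the induction hypothesis. As $\nu$ is a limit cardinal, the induction hypothesis also makes 5.6 available for these flags. By 1.3(2) and 5.6(1), $\mathbf T^k$ is a summand of $\mathbf T^j$ for $k<j$.

We choose increasing $f_j:T^j\to N$ which agree with $f$ on $D\cap T^j$. At stage $j$, use $\operatorname{Ex}(T^j,N)$ to extend $f\restriction(D\cap T^j)$ to some $g:T^j\to N$. Then $\bigcup_{k<j}f_k-g$ is a homomorphism from $\bigcup_{k<j}\mathbf T^k$ to $N^\circ$. Extend it to $\mathbf T^j$ by 5.6(2), and add $g$ to get $f_j$.

The union of the $f_j$ extends $f$ to $D'$. $\square_{5.2}$

## 6. The main gap in $\mathbf L$

By Theorem 5.2, Claims 5.4 and 5.6 now apply in all cardinals.

**Definition 6.1.** A module $Q\in\mathbf Q$ is a *$\mathbf Q$-envelope* of its submodule $K$ when:

(a) every homomorphism from $K$ to a member of $\mathbf Q$ extends to $Q$;

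(b) every endomorphism of $Q$ fixing $K$ pointwise is an automorphism.

Any two $\mathbf Q$-envelopes of $K$ are isomorphic over $K$. The next proof adapts Enochs' construction of envelopes [En81].

**Claim 6.2.** *Let $K$ be the union of a chain of summands of $T\in\mathbf Q$. Then some summand of $T$ is a $\mathbf Q$-envelope of $K$.*

*Proof.* Let $\mathbf T$ be the corresponding flag, and let $\mathcal M$ be the monoid of endomorphisms of $T$ fixing $K$ pointwise.

$\circledast$ For every direct system $\langle t_{jk}:j<k<\delta\rangle$ of maps from $\mathcal M$, there are $y_j\in\mathcal M$ with $y_j=y_kt_{jk}$.

[Why? The maps $1-t_{jk}:\mathbf T\to T^\circ$ form a cocycle. By 5.6(2), some flag $\mathbf S$ stacks $\delta$ copies of $\mathbf T$. By 5.6(2) in a larger cardinal, $\operatorname{Ex}(\mathbf S,\mathbf T)$ and $\operatorname{Ex}(\mathbf S,T^\circ)$ hold. Take $b_j$ from 3.4 and put $y_j=1-b_j$.]

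So such systems can be continued through limit stages. It follows that there is $h\in\mathcal M$ with $h\in\mathcal Mgh$ for every $g\in\mathcal M$. Otherwise we could make the sets $\mathcal Mt_{0j}$ decrease strictly for arbitrarily long.

Next build a system of length $(|T|+\aleph_0)^+$ with $t_{j,j+1}=h$ for all $j$, and take $y_j$ from $\circledast$. The ranges of the $y_j$ increase, so $y_j(T)=y_{j+1}(T)$ for some $j$. As $y_{j+1}=y_{j+2}h$, there is $g\in\mathcal M$ with $gy_{j+1}=h$. Then $gy_j=h^2$, so $h^2(T)=h(T)$.

Also $\ker h^2=\ker h$, since $h\in\mathcal Mh^2$. Therefore $T=H\oplus\ker h$, where $H=h(T)\supseteq K$.

Let $g\in\operatorname{End}(H)$ fix $K$, and extend it by zero on $\ker h$. There is $g'\in\mathcal M$ with $g'gh=h$. Projecting to $H$, we see that $g$ has a left inverse in $\operatorname{End}(H)$ fixing $K$. A monoid in which every element has a left inverse is a group, so 6.1(b) holds. Clause (a) holds by 5.4(3). $\square_{6.2}$

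**Claim 6.3.** *Every $Q\in\mathbf Q$ is a $\mathbf Q$-envelope of a direct sum of modules of cardinality $\le\chi$.*

*Proof.* We choose a chain of summands $Q_\alpha$, starting from $0$, until $Q$ is reached. Let $Q_{\alpha+1}=Q_\alpha\oplus P_\alpha$, where $P_\alpha\ne0$ is a $\chi$-pure submodule of cardinality $\le\chi$ of a complement of $Q_\alpha$. At a limit $\delta$, let $Q_\delta$ be a $\mathbf Q$-envelope of $\bigcup_{\alpha<\delta}Q_\alpha$, as given by 6.2.

We show by induction that $Q_\alpha$ is a $\mathbf Q$-envelope of $K_\alpha=\bigoplus_{\beta<\alpha}P_\beta$. Clause (a) follows by extending along the chain. For (b) at a successor, an endomorphism fixing $K_{\alpha+1}$ is the identity on $P_\alpha$ and induces an automorphism of $Q_{\alpha+1}/P_\alpha\cong Q_\alpha$.

At a limit $\delta$, let $h\in\operatorname{End}(Q_\delta)$ fix $K_\delta$. For $\alpha<\delta$, the restriction $h\restriction Q_\alpha$ followed by a retraction onto $Q_\alpha$ is an automorphism. So $h$ maps the $Q_\alpha$ isomorphically onto a chain of summands. By 5.4(3), its inverse on the union extends to some $r\in\operatorname{End}(Q_\delta)$.

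Then $rh$ fixes $\bigcup_{\alpha<\delta}Q_\alpha$, so it is an automorphism. Thus every such $h$ has a left inverse fixing $K_\delta$, and (b) follows as in 6.2. $\square_{6.3}$

*Proof of Theorem 0.2.* Under GCH the alternatives exclude each other, since (a) gives $I(\lambda,\psi)\le\lambda^{\chi_*}=\lambda$ for all large successor $\lambda$. Assume that (b) fails, so that 4.1 applies.

There is only a set of pairs consisting of a class $\mathbf K$ and an isomorphism type of a module $B$ with $|B|\le\chi$. Hence there is a successor cardinal $\lambda_*>\chi^+$ such that, for every $\mathbf K$, each $\lambda_*$-large $B$ is large.

Let $M\models\psi$, and let $\mathbf K$ be its class. Choose an increasing sequence of $\chi^+$-closed models $\mathfrak B_\alpha$ ($\alpha<\lambda_*$) of cardinality $\lambda_*$, each belonging to the later ones. Let $\mathfrak B_0$ contain $M$ and the set $\mathcal T$ of 4.3 for $\rho=\chi$. Put $M_\alpha=M\cap\mathfrak B_\alpha$.

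By 4.2(2), $M/M_\alpha\in\mathbf U$. By 4.3(1), $M/M_\alpha\equiv_\chi B_\alpha$ for some $B_\alpha\in\mathbf U$ of cardinality $\le\chi$. By 4.2(3), after passing to a subsequence we may assume that all the $B_\alpha$ equal one module $B$. For $\alpha<\beta$, 4.3(1) gives
$$M_\beta/M_\alpha\cong(M/M_\alpha)\cap\mathfrak B_\beta\equiv_\chi B.$$
So the chain $\langle M_\alpha/M_0\rangle$ shows that $B$ is $\lambda_*$-large, hence large.

If $B=0$, then $M=M_0$. Otherwise $M/M_0$ belongs to the class $\mathbf Q$ associated with $B$. Since $M_0\in\mathbf K$ is $\chi$-pure in $M$, Theorem 5.2 gives $M=M_0\oplus Q$ with $Q\in\mathbf Q$. By 6.3, $Q$ is a $\mathbf Q$-envelope of some $\bigoplus_PP^{(d_P)}$. Here $P$ ranges over the isomorphism types of non-zero modules of cardinality $\le\chi$, and each $d_P\le|M|$ is a cardinal.

Thus $M$ is determined by the isomorphism types of $M_0$ and $B$, together with the cardinals $d_P$. The first two range over a fixed set and can be coded by zeros and ones. So (a) holds with $\chi_*=\lambda_*$. $\square_{0.2}$

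## 7. Groups classified by an ordinal

In this section we work in ZFC. The large cardinal is used only in 7.6.

**Definition 7.1.** 1) Fix a prime $p$. Let $L=\mathbb Z_{(p)}$, let $J_p$ be the $p$-adic integers, and let $\eta\in J_p$ be transcendental. Put $D=(\mathbb Q+\mathbb Q\eta)\cap J_p$.

2) A subset of a well ordered set $X$ is *thin* when its order type is $<\omega^2$. The thin sets form an ideal.

3) $G(X)$ is the group of functions $f:X\to D$ with thin support such that $f(x)\in L$ for all but finitely many $x$. Put $G_\gamma=G(\omega^\gamma)$, using ordinal exponentiation.

For infinite $X$ we have $|G(X)|=|X|^{\aleph_0}$. For $Y\subseteq X$ we have $G(X)=G(Y)\oplus G(X\setminus Y)$. Separating even from odd ordinals shows that $G_\gamma\cong G_\gamma\oplus G_\gamma$ for $\gamma\ge1$.

An endomorphism of $D$ extends to the completion $J_p$. So it is multiplication by some $a\in D$ with $a\eta\in D$, and therefore $\operatorname{End}(D)=L$.

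The group $D$ is countable, torsion-free and reduced, so it is slender [Fu73, §94]. That is, a homomorphism $\mathbb Z^\omega\to D$ kills almost all unit vectors, and it is determined by its values on the unit vectors.

**Observation 7.2.** Let $(a_{yx})$ be a matrix whose rows and columns have finite support. Let $B$ be a well ordered set of row indices of limit order type, and for $y\in B$ let $a_{y,x(y)}\ne0$. Then some $B'\subseteq B$ of the same order type satisfies $a_{y,x(y')}=0$ for all distinct $y,y'\in B'$.

*Proof.* Join $y$ and $y'$ if $a_{y,x(y')}\ne0$ or $a_{y',x(y)}\ne0$. This graph is locally finite. Cut $B$ into consecutive blocks of type $\omega$. Each block is connected to only countably many others. Within each such countable family, choose pairwise non-adjacent points in $\omega$ steps, visiting every block infinitely often. $\square_{7.2}$

**Claim 7.3.** *The homomorphisms $G(X)\to G(Y)$ are exactly the matrices $(a_{yx})$ over $L$ such that all rows and columns have finite support and, for every thin $C\subseteq X$, the set $\{y:a_{yx}\ne0\text{ for some }x\in C\}$ is thin.*

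*Proof.* Such a matrix clearly defines a homomorphism. Conversely, given a homomorphism $T$, its $(y,x)$-component is multiplication by some $a_{yx}\in L$. If $f$ has support $\{x_n:n<\omega\}$, then multiplying its coordinates by integers defines a map $\mathbb Z^\omega\to G(X)$. So slenderness gives $(Tf)(y)=\sum_xa_{yx}f(x)$, a finite sum.

Every infinite subset of $X$ has an infinite thin subset, so rows have finite support. Applying $T$ to the function with the single non-zero value $\eta$ at $x$ shows that column $x$ has finite support.

Suppose that the rows meeting a thin set $C$ of columns include a set $B$ of type $\omega^2$. Choose $x(y)\in C$ with $a_{y,x(y)}\ne0$, and take $B'$ from 7.2. Then $T$ sends the characteristic function of $x(B')$ to a function whose support includes $B'$, a contradiction. $\square_{7.3}$

**Claim 7.4.** *In 7.2, suppose the matrix is that of a homomorphism $G(X)\to G(Y)$, and $B\subseteq Y$ has type $\omega^\gamma$ with $\gamma\ge1$. Then we can also make $x(\cdot)$ strictly increasing on $B'$. Consequently $G_\beta\not\cong G_\gamma$ for $\beta<\gamma$.*

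*Proof.* After applying 7.2, the map $x(\cdot)$ is injective. By 7.3, preimages of thin sets are thin. We show by induction on $\gamma$ that any map with these two properties is increasing on a subset of type $\omega^\gamma$. The case $\gamma=1$ is clear.

For $\gamma\ge2$, cut $B$ into consecutive intervals $B_i$, for $i<\operatorname{cf}(\omega^\gamma)$, of types $\omega^{\gamma_i}$. If $\gamma$ is a successor, each $\gamma_i$ is its predecessor. Otherwise the $\gamma_i\ge1$ increase to $\gamma$. Any cofinal family of these intervals has union of type $\omega^\gamma$.

By induction we may assume that $x(\cdot)$ increases on each $B_i$. Let $s_i=\sup x(B_i)$. Passing to a cofinal family, we may assume that the $s_i$ are constant or strictly increasing.

If they are constant, there is an increasing $\omega$-sequence which meets each $x(B_n)$, $n<\omega$, infinitely often. Its preimage is not thin, a contradiction. So they are strictly increasing. From each $B_{i+1}$ keep the final segment which is mapped above $s_i$. The union of these segments is as required.

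For the last assertion, an isomorphism $G_\beta\to G_\gamma$ has no zero row. So $\omega^\gamma$ embeds as an order in $\omega^\beta$. $\square_{7.4}$

The next proof ends with Pełczyński's decomposition method [Pe60].

**Claim 7.5.** *Every summand $W$ of $G(X)$ with $|W|>2^{\aleph_0}$ is isomorphic to $G_\gamma$ for some $\gamma\ge\omega$.*

*Proof.* Let $e$ be an idempotent matrix with range $W$. Let $Y$ be the set of indices of its non-zero rows, and $Y_1$ the set of indices of rows containing a unit of $L$. The set $Y$ is uncountable. Choose $\gamma$ with $\omega^\gamma\le\operatorname{otp}Y<\omega^{\gamma+1}$, so that $\gamma\ge\omega$, and write $H=G_\gamma$.

$(*)_1$ $W$ is isomorphic to a summand of $H$.

[Why? It is a summand of $G(Y)$, and $G(Y)$ is a summand of some $H^n\cong H$.]

$(*)_2$ For every $y\in Y$ there is $z\in Y_1$ with $e_{yz}\ne0$.

[Why? Write row $y$ as $p^mc$, with $c\not\equiv0\pmod p$. From $e^2=e$ we get $c=ce$. So for some $z$, both $c_z$ and row $z$ are non-zero modulo $p$.]

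$(*)_3$ $H$ is isomorphic to a summand of $W$.

[Why? By $(*)_2$ and 7.4, $Y_1$ has a subset $B$ of type $\omega^\gamma$. For $y\in B$ choose $x(y)$ such that $e_{y,x(y)}$ is a unit, and take $B'$ from 7.4. The composite $G(x(B'))\xrightarrow{e}W\to G(B')$ is diagonal with unit entries along an order isomorphism. So it is an isomorphism.]

$(*)_4$ $W\oplus H\cong H$.

[Why? By $(*)_1$, write $H=W\oplus W'$. Order $\omega^\gamma\times\omega$ lexicographically; its type is $\omega\cdot\omega^\gamma=\omega^\gamma$. A subset is thin iff its projection to $\omega^\gamma$ is thin and only finitely many of its fibres are infinite.

By 7.3, an endomorphism $T$ of $H$ therefore induces an endomorphism $T\otimes1$ of $G(\omega^\gamma\times\omega)$, acting as $T$ on each $\omega^\gamma\times\{n\}$. Apply this to the two projections. We get $H\cong\Sigma W\oplus\Sigma W'$, where $\Sigma W$ and $\Sigma W'$ denote the two ranges. The shift $(x,n)\mapsto(x,n+1)$ shows that $\Sigma W\cong W\oplus\Sigma W$.]

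By $(*)_3$ and $H\cong H\oplus H$, we have $W\cong W\oplus H$. Now apply $(*)_4$. $\square_{7.5}$

An uncountable cardinal $\kappa$ is *$\omega_1$-strongly compact* when, for every set $W$, there is a countably complete fine ultrafilter on $[W]^{<\kappa}$; see [BM14]. Every supercompact cardinal has this property. Recall that countably complete ultrafilters are $(2^{\aleph_0})^+$-complete.

**Claim 7.6.** *Let $\kappa$ be $\omega_1$-strongly compact. Suppose that for every subgroup $Z\subseteq W$ with $|Z|\le\kappa$, the inclusion factors through $G(\alpha)$ for some $0<\alpha<\kappa^+$. Then $W$ is isomorphic to a summand of some $G(X)$.*

*Proof.* Let $\mathcal D$ be a countably complete fine ultrafilter on $I=[W]^{<\kappa}$. For $s\in I$, factor the inclusion of $\langle s\rangle$ through $G(\alpha_s)$. The order $X=\prod_s\alpha_s/\mathcal D$ is a well ordering.

For any family $f_s\in G(\alpha_s)$, the order type of the support and the sequence of non-zero values are constant almost everywhere, since there are at most $2^{\aleph_0}$ possibilities. This identifies $\prod_sG(\alpha_s)/\mathcal D$ with $G(X)$. So we obtain homomorphisms
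$$W\xrightarrow{\;u\;}G(X)\xrightarrow{\;v\;}W^I/\mathcal D$$
whose composite is the diagonal embedding.

For $f\in G(X)$ write $v(f)=[w_s]$, and let $e(f)(x)$ be the value that $u(w_s)(x)$ takes almost everywhere. This defines a homomorphism $e:G(X)\to D^X$ with $eu=u$. It remains to prove that $g=e(f)$ belongs to $u(W)$.

Let $g_s=u(w_s)$. Almost everywhere, $g_s$ has support $\{x_{s,\xi}:\xi<\varepsilon\}$, listed increasingly, and values $d_\xi$. Here $\varepsilon<\omega^2$ and the $d_\xi$ do not depend on $s$. By countable completeness, for almost all $s$ the function $g$ is the part of $g_s$ at those $\xi$ for which $x_{s,\xi}$ is constant almost everywhere. In particular $g\in G(X)$.

Moreover, for any countable subset of $X$, the support of $g_s-g$ avoids it for almost all $s$. So there are $s_n$ ($n<\omega$) for which the functions $h_n=g_{s_n}-g$ have pairwise disjoint supports.

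Let $C\subseteq X$ be countable and include the supports of $g$ and of all the $h_n$. Represent $v\restriction G(C)$ by functions $v^s:G(C)\to W$. Since $|G(C)|\le2^{\aleph_0}$, for almost all $s$ the function $v^s$ is a homomorphism with $v^s(g_{s_n})=w_{s_n}$ for all $n$.

Fix such an $s$, and let $T=uv^s:G(C)\to G(X)$. Then $T$ fixes each $g+h_n$, so
$$Tg-g=h_n-Th_n\qquad(n<\omega).$$
The rows of $T$ have finite support, so each coordinate of the right hand side is $0$ for large $n$. Hence $g=Tg\in u(W)$. $\square_{7.6}$

*Proof of Theorem 0.3.* Let $\psi$ express the hypothesis of 7.6. Explicitly, it says that for every $\langle x_\xi:\xi<\kappa\rangle$ there are an ordinal $0<\alpha<\kappa^+$, elements $g_\xi\in G(\alpha)$, and a homomorphism sending each $g_\xi$ to $x_\xi$, such that every linear relation which fails for the $g_\xi$ fails for the $x_\xi$. The choice of $\alpha$ and the $g_\xi$ is a disjunction, and the homomorphism is a string of existential quantifiers. So $\psi\in\mathbb L_{\infty,\infty}(\tau_{\mathbb Z})$.

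Each $G(X)$ satisfies $\psi$, since any $\kappa$ of its elements lie in $G(Y)$ for some $Y\subseteq X$ with $|Y|\le\kappa$. The rest of (a) was noted after 7.1. Clause (b) follows from 7.6 and 7.5, and the $G_\gamma$ are pairwise non-isomorphic by 7.4. $\square_{0.3}$

## 8. Concluding Remarks

**Remark 8.1.** 1) Theorem 0.2 uses $\mathbf V=\mathbf L$ only through the principles listed in 2.1.

2) Envelopes cannot be replaced by direct sums in 0.2(a). The torsion-free $p$-adically complete groups are axiomatizable in $\mathbb L_{\omega_1,\omega_1}$ and are determined by one cardinal. However, such a group is never an infinite direct sum of non-zero groups.

3) The classification in 0.3 does not depend on cardinal arithmetic: of any two large models, one is isomorphic to a summand of the other. The forcing in 0.4 serves only to separate $\lambda^+$ from $2^\lambda$.

**Question 8.2.** 1) We obtain 0.2(b) for arbitrarily large successor cardinals. Does it then hold for all large enough ones?

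2) Does the failure of (MG) require large cardinals?
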